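\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title{Optimal coverings of Brauer graphs and Brauer graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20, 05E18; Secondary 05C25, 57M10}
\keywords{Brauer graph algebras, coverings of graphs, towers of coverings, covering functors}

\begin{abstract}
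Green, Schroll and Snashall remove the multiplicities, loops and multiple edges of a Brauer graph by a tower of three abelian coverings. We find the least height and the least degree of a tower that does this, and give a closed formula for the least degree $d$ of an arbitrary covering that does it. Two cyclic coverings of total degree at most $d^{3/2}$ always suffice, and this exponent is sharp even for towers of unbounded height. A single metacyclic Galois covering also suffices. With one exception, $d$ remains optimal among all covering functors between Brauer graph algebras.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how economically the multiplicities, loops and multiple edges of a Brauer graph can be removed. Call a Brauer graph \emph{simple} if all its multiplicities are one and it has neither loops nor multiple edges. Green, Schroll and Snashall proved that every Brauer graph $\G$ lies at the bottom of a tower of three abelian coverings with a simple top \cite[Theorem 6.7]{GSS}. We obtain the optimal form of this result, for both the height and the degree (Theorem~\ref{thm:final}).

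Two cyclic coverings are always enough, and one abelian covering is enough precisely when no vertex of multiplicity greater than one carries a loop. To describe the degrees, let $M$ be the least common multiple of the multiplicities $m_v$, let $e(u,v)$ be the number of edges between distinct vertices $u$ and $v$, and let $l(v)$ be the number of loops at $v$. Then $\G$ has a simple covering of degree $N$ if and only if
\[
M\mid N,\qquad N\ge e(u,v)m_um_v\ \text{ for all }u\ne v,\qquad N\ge 2l(v)m_v^2+m_v\ \text{ for all }v.
\]
Write $d$ for the least such $N$. A tower of abelian coverings need not attain $d$. We determine the least degree of such a tower as well, and show that it is at most $d^{3/2}$, which is sharp up to a factor of $4$.

Covering functors go back to work of Riedtmann and of Bongartz and Gabriel; see \cite{BG}. The tower of \cite{GSS} was used in \cite{GSST} to study Ext algebras, and coverings of Brauer graphs also appear in work on derived equivalences and related structures \cite{OZ,Soto,Xing}. The work closest to ours is that of Asashiba \cite{Asa}. He extended the construction of \cite{GSS} to arbitrary groups, reproved its three steps, simplified the removal of loops, and removed all cycles by an infinite covering. Li and Liu \cite{LL} developed a general theory which includes non-Galois coverings, and showed that each covering induces a covering functor. We know of no earlier determination of the least height or the least degree.

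The paper is organized as follows. Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:degree} finds the degrees of all simple coverings. In Section~\ref{sec:galois} we replace the tower by one Galois covering, whose group is metacyclic of order at most $d^3$, and show that computing the least degree of a simple Galois covering is NP-hard. The best exponent for Galois coverings is the one point that we leave open. We prove that it lies between $2$ and $3$, and that it equals $2$ if Chowla's conjecture on the least prime in an arithmetic progression holds.

Section~\ref{sec:towers} treats towers. In Section~\ref{sec:functors} we show that, apart from two Brauer graphs with one edge, every covering functor between Brauer graph algebras gives rise to a covering of their graphs. Unlike the classification in \cite[Theorem 6.1]{GSS}, this assumes neither a group nor any compatibility with the presentations. It turns our lower bounds into statements about the algebras themselves. Section~\ref{sec:appl} gives the homological consequences and assembles the main theorem.

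\section{Notation}\label{sec:notation}

We use half-edges, as in \cite{Asa}. A \emph{Brauer graph} $\G=(H,\sigma,\iota,m)$ consists of a finite non-empty set $H$ of half-edges, a permutation $\sigma$ of $H$, a fixed-point-free involution $\iota$ of $H$, and a positive integer $m_v$ for each $\sigma$-orbit $v$. The $\sigma$-orbits form the set $\G_0$ of vertices and the $\iota$-orbits $[h]=\{h,\iota h\}$ form the set $\G_1$ of edges. We put $\val(v)=|v|$, and $n(h)=m_v\val(v)$ for $h\in v$. A vertex $v$ is \emph{exceptional} if $m_v>1$. A \emph{Brauer tree} is a tree with at most one exceptional vertex. Brauer graphs are connected only when we say so.

A half-edge $h$ goes \emph{from $u$ to $v$} if $h\in u$ and $\iota h\in v$. Let $e(u,v)$ be the number of such half-edges, so that $e(v,v)=2l(v)$. We call $u$ and $v$ \emph{adjacent} if $e(u,v)>0$, allowing $u=v$. Set
\begin{align*}
M(\G)&=\lcm\{m_v\mid v\in\G_0\}, &
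D(\G)&=\max_{u,v\in\G_0}\bigl(e(u,v)m_um_v+\delta_{uv}m_v\bigr),\\
d(\G)&=M(\G)\lceil D(\G)/M(\G)\rceil, &
\gamma(\G)&=\max_{u,v\text{ adjacent}}\gcd(m_u,m_v).
\end{align*}
The letters $M,D,d,\gamma$ on their own always refer to $\G$. Note that $\gamma^2\le D\le d$. Since $e(v,v)$ is even, $\G$ is simple if and only if $m\equiv1$ and $e(u,v)\le1$ for all $u,v$, that is, if and only if $D=1$.

We orient the edges so that edges with the same endpoints point the same way, and call the initial half of each edge \emph{positive}.

\begin{dfn}
A \emph{covering} $f\colon\G'\to\G$ of \emph{degree} $N\ge1$ is a map of half-edges which commutes with $\sigma$ and $\iota$, preserves $n$, and has all fibres of size $N$. It is \emph{simple} if $\G'$ is simple. It is \emph{Galois} with group $G$, or a \emph{$G$-covering}, if $G$ acts on the half-edges of $\G'$, commutes with $\sigma$ and $\iota$, and is simply transitive on each fibre. It is called abelian or cyclic if $G$ is. A \emph{tower} of \emph{height} $k$ is a composite of $k$ abelian coverings.
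\end{dfn}

The abelian coverings are the Brauer covering graphs of \cite[Theorems 3.9 and 5.3]{GSS}. In any covering, a vertex $x$ over $v$ contains exactly $m_v/m_x$ half-edges over each half-edge of $v$.

If $\G$ is connected, then the fibres automatically have equal size, so each component of $\G'$ covers $\G$. A component of a $G$-covering is Galois, its group being its stabilizer in $G$. In a tower we may likewise pass to a component of the top and to its images. Thus the least degrees and heights considered below do not change if all graphs are required to be connected.

Let $K$ be a field and let $\mathfrak q\colon H\to K\setminus\{0\}$ be a quantizing function. Consider the quiver with vertex set $\G_1$ and an arrow $\alpha_h\colon[h]\to[\sigma h]$ for each $h\in H$. Composing from left to right, put $\pi_h^j=\alpha_h\alpha_{\sigma h}\cdots\alpha_{\sigma^{j-1}h}$. The \emph{Brauer graph algebra} $\A_\G$ is the path algebra modulo the relations
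\[
\alpha_h\alpha_{\iota\sigma h}=0,\qquad
\mathfrak q(h)\,\pi_h^{n(h)}=\mathfrak q(\iota h)\,\pi_{\iota h}^{n(\iota h)}\qquad(h\in H).
\]
Eliminating redundant arrows gives the presentation in \cite{GSS}. Modules are right modules. We write $1_i$ for the idempotent of the edge $i$, put $P_i=1_i\A_\G$, and let $S_i$ be the top of $P_i$. The standard basis of $P_i$ consists of $1_i$, the paths $\pi_h^j$ with $h\in i$ and $1\le j<n(h)$, and one of the paths $\pi_h^{n(h)}$ with $h\in i$, which spans the socle. There is a corresponding basis of $\A_\G1_i$.

\section{The degrees of simple coverings}\label{sec:degree}

A count of edges bounds the degree from below. We show that it is the only obstruction besides divisibility. The construction uses biregular and circulant graphs, which are familiar building blocks for graph coverings; compare the coverings of weighted graphs in \cite{Cou}.

\begin{theorem}\label{thm:degree}
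A Brauer graph $\G$ has a simple covering of degree $N$ if and only if $M\mid N$ and $N\ge D$.
\end{theorem}

\begin{proof}
In a simple covering there are $N/m_v$ vertices over $v$, so $M\mid N$. The $Ne(u,v)$ lifts of the half-edges from $u$ to $v$ determine distinct ordered pairs of distinct vertices. Hence
\[
Ne(u,v)\le\frac N{m_u}\Bigl(\frac N{m_v}-\delta_{uv}\Bigr)
\]
for all $u,v$, which says that $N\ge D$.

Conversely, suppose that $M\mid N$ and $N\ge D$, and let $X_v=\Z/(N/m_v)$. For each $h$ from $u$ to $v$ we construct $R_h\subseteq X_u\times X_v$, with $R_{\iota h}$ the transpose of $R_h$, so that
\begin{enumerate}
\item[(a)] each $x\in X_u$ is the first coordinate of exactly $m_u$ elements of $R_h$;
\item[(b)] for fixed $u$ and $v$, the sets $R_h$ are pairwise disjoint.
\end{enumerate}
It is enough to define $R_h$ for positive $h$.

Let $u\ne v$. The subgroup of $X_u\times X_v$ generated by $(1,1)$ has order $L=\lcm(N/m_u,N/m_v)$, which divides $N$. Each of its cosets projects onto $X_u$ with fibres of equal size, and likewise onto $X_v$. The number of cosets is $N^2/(m_um_vL)\ge e(u,v)N/L$. We may therefore take the $R_h$ to be disjoint unions of $N/L$ cosets each. Then $|R_h|=N$, and (a) holds for both $h$ and $\iota h$.

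Let $u=v$, and let $h_1,\dots,h_l$ be the positive halves of the loops at $v$. Put
\[
R_{h_i}=\{(x,x+j)\mid x\in X_v,\ (i-1)m_v<j\le im_v\}.
\]
As $2lm_v<N/m_v$, the integers $\pm1,\dots,\pm lm_v$ are distinct in $X_v$. This gives (a) and (b).

Take as half-edges of $\G'$ the triples $(h,x,y)$ with $(x,y)\in R_h$, and set $\iota(h,x,y)=(\iota h,y,x)$. Fix $u$ and $x\in X_u$. By (a), the triples $(h,x,y)$ with $h\in u$ can be arranged in one cycle whose first coordinates run $m_u$ times around $u$. Let these cycles be the vertices of $\G'$, each with multiplicity one. Projection to the first coordinate is a covering of degree $N$, and $\G'$ is simple by (b).
\end{proof}

We next decide which of these degrees occur for connected coverings.

\begin{proposition}\label{prop:connected}
Let $\G$ be connected. If $\G$ is a Brauer tree, then its connected simple coverings all have degree $d=M$. Otherwise their degrees are exactly $d,\ d+M,\ d+2M,\dots$.
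\end{proposition}

\begin{proof}
In a simple covering of degree $N$, the number of vertices minus the number of edges is $N\chi$, where
\[
\chi=|\G_0|-|\G_1|-\sum_v(1-1/m_v).
\]
For a Brauer tree $\chi=1/M$, so connectedness forces $N\le M$, and hence $N=d=M$.

For every other $\G$ we have $\chi\le0$, so each component of a simple covering $f\colon\G'\to\G$ contains a cycle. Suppose that $\G'$ is disconnected. Choose a half-edge $h$ on a cycle, and a half-edge $h'$ in another component with $fh'=fh$. Change the involution so that it pairs $h$ with $\iota h'$ and $h'$ with $\iota h$. The map $f$ remains a covering. The two new edges join different old components and have no common endpoint, so the graph remains simple. Since $[h]$ lay on a cycle, the two components have merged. Repeating this gives a connected simple covering of the same degree, and Theorem~\ref{thm:degree} completes the proof.
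\end{proof}

\begin{ex}
Let $\G$ have one vertex, of multiplicity $m$, and $l$ loops. Then $d=m(2lm+1)$, and a simple covering of this degree is a complete graph on $2lm+1$ vertices. The product of the orders of the groups used in \cite[Section 6]{GSS} is at least $m2^{lm}$.
\end{ex}

\section{Galois coverings of Brauer graphs}\label{sec:galois}

We begin with a description of $G$-coverings by cosets. It is a reformulation of the weightings of \cite{GSS,Asa}, and on underlying graphs it is a case of the generalised voltage construction of \cite{PT}.

\begin{dfn}
Let $G$ be a finite group. A \emph{$G$-labelling} of $\G$ consists of a cyclic subgroup $C_v\le G$ of order dividing $m_v$ for each vertex $v$, and an element $g_h\in G$ for each half-edge $h$, with $g_{\iota h}=g_h^{-1}$.
\end{dfn}

\begin{lemma}\label{lem:label}
For each $G$-labelling there is a $G$-covering in which the vertices over $v$ are the cosets $sC_v$, with multiplicity $m_v/|C_v|$, and
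\begin{equation}\label{eq:count}
e(sC_u,tC_v)=\sum_h|C_u\cap g_hC_vg_h^{-1}|,
\end{equation}
the sum being over those $h$ from $u$ to $v$ with $s^{-1}t\in C_ug_hC_v$. Every $G$-covering has this form for some labelling.
\end{lemma}

\begin{proof}
Let $w_h$ be a generator of $C_v$ for one half-edge $h$ of each vertex $v$, and let $w_h=1$ otherwise. On $G\times H$ put
\[
\sigma(s,h)=(sw_h,\sigma h),\qquad \iota(s,h)=(sg_h,\iota h).
\]
The $\sigma$-orbits are the sets $sC_v\times v$, and with the stated multiplicities we obtain a $G$-covering. The half-edges over $h$ from $sC_u$ to $tC_v$ are the pairs $(sc,h)$ with $c\in C_u$ and $cg_h\in s^{-1}tC_v$. Counting them gives \eqref{eq:count}.

Conversely, take a $G$-covering. For each $v$, lift one $h\in v$ to $\tilde h$, and choose $\sigma^j\tilde h$ as the lift of $\sigma^jh$ for $0\le j<\val(v)$. These lifts identify the half-edges of the covering with $G\times H$, and $\sigma$ and $\iota$ take the form above. The element $w$ with $\sigma^{\val(v)}\tilde h=w\tilde h$ satisfies $w^{m_v}=1$, because $\sigma^{n(h)}$ fixes $\tilde h$. We put $C_v=\langle w\rangle$.
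\end{proof}

\begin{corollary}\label{cor:simple}
The covering in Lemma~\ref{lem:label} is simple if and only if, for all vertices $u$ and $v$,
\begin{enumerate}
\item $|C_v|=m_v$;
\item $C_u\cap g_hC_vg_h^{-1}=1$ for every $h$ from $u$ to $v$;
\item the double cosets $C_ug_hC_v$, for $h$ from $u$ to $v$, are pairwise distinct.
\end{enumerate}
\end{corollary}

We now give two families of groups for which these conditions can be met.

\begin{theorem}\label{thm:galois}
Let $\G$ be a Brauer graph.
\begin{enumerate}
\item There is a simple $G$-covering of $\G$, where $G=\Z/dM\rtimes\Z/M$ is a metacyclic group of order $dM^2\le d^3$ which is nilpotent of class at most two.
\item For each prime $\rho\equiv1\pmod d$ there is a simple Galois covering of $\G$ of degree $3M\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G$ consist of the maps $x\mapsto(1+id)x+j$ of $\Z/dM$. Since $dM\mid d^2$, we have $(1+id)(1+i'd)=1+(i+i')d$ in $\Z/dM$. So the maps with $j=0$ form a cyclic group $C$ of order $M$, and $G=\Z/dM\rtimes C$. Taking $j$ modulo $d$ defines a homomorphism $\varphi\colon G\to\Z/d$ which vanishes on $C$. Hence commutators are translations by multiples of $d$, and these are central.

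Let $C_v\le C$ have order $m_v$. Let $h_0,\dots,h_{k-1}$ be the positive half-edges from $u$ to $v$, put $\kappa=\gcd(m_u,m_v)$, and let $g_{h_r}$ be the translation by $j_r=1+r\kappa$. Then $1\le j_r\le k\kappa\le d$, and $2k\kappa<d$ if $u=v$. Thus $\varphi$ takes distinct values on the labels of all half-edges from $u$ to $v$, which gives Corollary~\ref{cor:simple}(3).

An element of $C_u\cap g_{h_r}C_vg_{h_r}^{-1}$ lies in $C$ and has order dividing $\kappa$, so it has the form $x\mapsto(1+idM/\kappa)x$. It also fixes $j_r$, so $\kappa\mid ij_r$. As $j_r$ is prime to $\kappa$, the element is trivial. This gives Corollary~\ref{cor:simple}(2) for $h_r$, and by conjugation for $\iota h_r$.

(2) Let $C\le\mathbb F_\rho^\times$ have order $M$, and let $B=\mathbb F_\rho\rtimes C$ act on $\mathbb F_\rho$ by affine maps. Put $G=B\times\Z/3$, and let $C_v\le C$ have order $m_v$. For $y\in B\setminus C$ the group $C\cap yCy^{-1}$ fixes two points, so it is trivial. The $M(\rho-1)\ge d$ elements of $B\setminus C$ therefore form at least $d/(m_um_v)\ge e(u,v)$ double cosets $C_uyC_v$. Give the positive half-edges from $u$ to $v$ labels $(y,1)$ in distinct double cosets of this kind. The opposite half-edges have labels with second coordinate $-1$, so Corollary~\ref{cor:simple}(3) holds for $u=v$ too.
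\end{proof}

Chowla's conjecture \cite{Cho} asserts that, for every $\varepsilon>0$, each invertible residue class modulo $d$ contains a prime of size $O_\varepsilon(d^{1+\varepsilon})$. If it holds, then (2) gives simple Galois coverings of degree $O_\varepsilon(d^{2+\varepsilon})$. The matching lower bound is unconditional.

\begin{proposition}\label{prop:galoislower}
Let $0<\varepsilon<1$. There are connected Brauer graphs, with $d$ arbitrarily large, all of whose simple Galois coverings have degree greater than $d^{2-\varepsilon}$.
\end{proposition}

\begin{proof}
For primes $p<q<2p$, let $\G$ be the path with successive multiplicities $p,p,q,q,1,pq$. Then $M=pq$, $D=q^2$ and $d=2pq$. Suppose that $\G$ has a simple $G$-covering. By Corollary~\ref{cor:simple}, $G$ has at least two subgroups of order $p$, at least two of order $q$, and a cyclic subgroup $C$ of order $pq$. Let $k=[G:C]$.

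We claim that $k$ has a divisor $x>1$ congruent to $0$ or $1$ modulo $p$. This is clear if $p\mid k$. Otherwise the subgroups of order $p$ are the Sylow $p$-subgroups. One of them is normalized by $C$, so their number divides $k$ and serves as $x$. Similarly $k$ has a divisor $y>1$ congruent to $0$ or $1$ modulo $q$.

Fix a large prime $p$. The number of positive integers $k\le p^{2-\varepsilon}$ having a divisor $x$ as above is at most
\[
\sum_{j=1}^p\frac{2p^{2-\varepsilon}}{jp}=O(p^{1-\varepsilon}\log p).
\]
By the divisor bound, each of them has $O_\varepsilon(p^{\varepsilon/2})$ divisors $y>1$. For each such $y$, at most two primes greater than $p$ divide $y(y-1)$. So only $O_\varepsilon(p^{1-\varepsilon/2}\log p)$ primes $q$ allow $k\le p^{2-\varepsilon}$. By the prime number theorem, some prime $q$ between $p$ and $2p$ is not among them. For this $q$ we have $|G|>p^{4-\varepsilon}$, which exceeds $d^{2-\varepsilon}$ for large $p$ because $d<4p^2$.
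\end{proof}

The next result explains why Theorem~\ref{thm:degree} should not be expected to have an equally explicit Galois counterpart.

\begin{proposition}\label{prop:np}
It is NP-hard to decide whether a connected Brauer graph has a simple Galois covering of degree $d$.
\end{proposition}

\begin{proof}
Let $\G$ have no loops or multiple edges, and let $m\equiv2$, so that $d=4$. A group $G$ of order $4$ is abelian. By Corollary~\ref{cor:simple}, a simple $G$-covering exists if and only if subgroups of order $2$ can be assigned to the vertices so that adjacent vertices receive different subgroups. The cyclic group has one such subgroup and the Klein group has three. So a simple Galois covering of degree $4$ exists if and only if $\G$ is $3$-colourable, and deciding this is NP-complete \cite{GJS}.
\end{proof}

\section{Towers of abelian coverings}\label{sec:towers}

For an abelian group, written additively, \eqref{eq:count} becomes
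\begin{equation}\label{eq:abelian}
e(s+C_u,t+C_v)=|C_u\cap C_v|\cdot\#\{h\text{ from $u$ to $v$}\mid g_h\in t-s+C_u+C_v\}.
\end{equation}
Spreading the labels evenly gives the following estimate.

\begin{lemma}\label{lem:cyclic}
If $M\mid N$, then $\G$ has a $\Z/N$-covering $\G'$ with all multiplicities one and $D(\G')\le\lceil D/N\rceil+\gamma-1$.
\end{lemma}

\begin{proof}
Let $C_v\le\Z/N$ have order $m_v$, and label the positive half-edges from $u$ to $v$ by $1,2,3,\dots$. Let $x$ and $y$ be vertices over $u$ and $v$. We must bound $e(x,y)+\delta_{xy}$, and may assume that $u$ and $v$ are adjacent.

Put $\kappa=\gcd(m_u,m_v)$ and $w=\lceil D/(N\kappa)\rceil$. The subgroup $C_u+C_v$ has index $z=N\kappa/(m_um_v)$, and
\[
zw\ge D/(m_um_v)\ge e(u,v)+\delta_{uv}/m_v.
\]
As $zw$ is an integer, $zw\ge e(u,v)+\delta_{uv}$. The labels of the half-edges from $u$ to $v$, together with $0$ if $u=v$, are $e(u,v)+\delta_{uv}$ consecutive integers. So each class modulo $z$ contains at most $w$ of them. By \eqref{eq:abelian}, $e(x,y)\le\kappa(w-\delta_{xy})$. Hence $e(x,y)+\delta_{xy}\le\kappa w\le\lceil D/N\rceil+\kappa-1$.
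\end{proof}

\begin{theorem}\label{thm:height}
Let $\G$ be a Brauer graph.
\begin{enumerate}
\item There is a simple tower of two cyclic coverings over $\G$, of degree $d+M(\gamma-1)\le d^{3/2}$.
\item There is a simple abelian covering of $\G$ if and only if no exceptional vertex carries a loop.
\item There is a simple cyclic covering of $\G$ if and only if $\gamma=1$. In that case there is one of degree $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma~\ref{lem:cyclic} with $N=M$ gives $\G'$ with $M(\G')=\gamma(\G')=1$ and $D(\G')\le d/M+\gamma-1$. Applying the lemma to $\G'$ with $N=d/M+\gamma-1$ gives $\G''$ with $D(\G'')=1$. The total degree is $d+M(\gamma-1)\le d\gamma\le d^{3/2}$.

(2) If $G$ is abelian and $v$ carries a loop, then Corollary~\ref{cor:simple}(2) forces $C_v$ to be trivial, so $m_v=1$. For the converse take $G=\Z/D\times\prod_v\Z/m_v$, with $C_v$ the factor indexed by $v$. Label the positive half-edges from $u$ to $v$ by $1,2,3,\dots$ in the first factor. Conditions (1) and (2) of Corollary~\ref{cor:simple} are then immediate, and (3) holds because $e(u,v)+\delta_{uv}\le D$.

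(3) In a cyclic group, subgroups of orders $m_u$ and $m_v$ meet in $\gcd(m_u,m_v)$ elements, so $\gamma=1$ is necessary. If $\gamma=1$, apply Lemma~\ref{lem:cyclic} with $N=d$.
\end{proof}

We now allow any height and ask for the least degree. Let $\G'\to\G$ be an abelian $G$-covering and let $G_0\le G$. The set of $G_0$-orbits of half-edges inherits $\sigma$, $\iota$ and $n$. Here $\iota$ has no fixed point, since it has none on $H$, and each valency divides $n$. We obtain a Brauer graph $\G'/G_0$, and $\G'\to\G'/G_0\to\G$ are coverings with groups $G_0$ and $G/G_0$. Every tower can therefore be refined so that its groups, read from the bottom, have prime orders $p_1,\dots,p_k$. We then say that it has \emph{type} $(p_1,\dots,p_k)$.

The following integers will turn out to be the numbers of parallel edges and of loops that a tower of a given type can remove.

\begin{dfn}\label{dfn:capacity}
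Let $(p_1,\dots,p_k)$ be a sequence of primes with product $N$. For divisors $a,b$ of $N$ we define $c(a,b)$ and $\lambda(a)$ recursively. If $k=0$, set $c(1,1)=1$ and $\lambda(1)=0$. Otherwise put $p=p_1$ and $a_p=\gcd(a,p)$, let $c'$ and $\lambda'$ be the functions for $(p_2,\dots,p_k)$, and set
\[
c(a,b)=\fl{\frac{p\,c'(a/a_p,b/b_p)}{a_pb_p}},\qquad
\lambda(a)=\begin{cases}
\fl{\lambda'(a/p)/p}&\text{if }p\mid a,\\[2pt]
\lambda'(a)+\fl{\frac{p-1}2\,c'(a,a)}&\text{if }p\nmid a.
\end{cases}
\]
\end{dfn}

Clearly $c$ is symmetric. The next lemma will show that nothing is lost by reducing each multiplicity at the first opportunity.

\begin{lemma}\label{lem:early}
If $q$ is prime and both $qa$ and $b$ divide $N$, then
\begin{enumerate}
\item $c(a,b)\ge q\,c(qa,b)$;
\item $\lambda(a)\ge q\,\lambda(qa)+\binom q2c(qa,qa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous. Suppose first that $q=p$ and $p\nmid a$. With $x=c'(a,b/b_p)/b_p$, part (1) reads $\fl{px}\ge p\fl x$. Part (2) reads
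\[
\lambda'(a)+\fl{\tfrac{p-1}2\,c'(a,a)}\ge p\fl{\lambda'(a)/p}+\tbinom p2\fl{c'(a,a)/p},
\]
which holds term by term.

In all other cases $(qa)_p=a_p$, and the induction hypothesis applies to $a/a_p$. Since the floor function is monotone and superadditive, this gives (1), and also (2) when $p\mid a$. It remains to prove (2) when $p\nmid qa$. Put $z=c'(qa,qa)$, so that $c(qa,qa)=pz$. Using (1) twice gives $c'(a,a)\ge q^2z=qz+2\binom q2z$. Therefore
\begin{align*}
\lambda(a)&\ge q\lambda'(qa)+\tbinom q2z+q\fl{\tfrac{p-1}2\,z}+(p-1)\tbinom q2z\\
&=q\lambda(qa)+\tbinom q2c(qa,qa).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:type}
A Brauer graph $\G$ has a simple tower of type $(p_1,\dots,p_k)$ if and only if
\begin{equation}\label{eq:type}
M\mid p_1\cdots p_k,\qquad e(u,v)\le c(m_u,m_v)\ \text{ for all }u\ne v,\qquad l(v)\le\lambda(m_v)\ \text{ for all }v.
\end{equation}
\end{theorem}

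\begin{proof}
For $k=0$ the conditions say that $\G$ is simple. Let $k\ge1$, keep the notation of Definition~\ref{dfn:capacity}, and argue by induction. Consider a $\Z/p$-covering $\G'$ given by a labelling, and put $r_v=|C_v|\in\{1,p\}$ and $m'_v=m_v/r_v$. We fix the $r_v$ and determine when the $g_h$ can be chosen so that $\G'$ satisfies \eqref{eq:type} for $(p_2,\dots,p_k)$. First, each $m'_v$ must divide $N/p$. The remaining conditions concern disjoint sets of labels for different unordered pairs of vertices of $\G$, so we treat each pair separately, using \eqref{eq:abelian}.

Let $u\ne v$. If $r_u=r_v=1$, each of the $p$ labels may be used at most $c'(m'_u,m'_v)$ times. If exactly one of $r_u,r_v$ equals $p$, any two vertices over $u$ and $v$ are joined by $e(u,v)$ edges. If both equal $p$, they are joined by $pe(u,v)$ edges. In each case the condition is
\begin{equation}\label{eq:edges}
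e(u,v)\le\fl{p\,c'(m'_u,m'_v)/(r_ur_v)}.
\end{equation}

Now consider the loops at $v$. If $r_v=p$, the single vertex over $v$ has $pl(v)$ loops. If $r_v=1$, a loop labelled $0$ gives one loop at each vertex over $v$. A loop labelled $\pm j\ne0$ gives one edge between $s$ and $s+j$ for each $s$ if $p$ is odd, and two edges between the two vertices over $v$ if $p=2$. So the condition is
\begin{equation}\label{eq:loops}
l(v)\le\begin{cases}
\fl{\lambda'(m'_v)/p}&\text{if }r_v=p,\\[2pt]
\lambda'(m'_v)+\fl{\frac{p-1}2\,c'(m'_v,m'_v)}&\text{if }r_v=1.
\end{cases}
\end{equation}

Suppose that all these conditions hold, and that $r_v=1$ although $p\mid m_v$. Replacing $r_v$ by $p$ preserves the divisibility condition. By Lemma~\ref{lem:early} for $c'$ and $\lambda'$, with $q=p$ and $a=m_v/p$, it does not decrease the right-hand sides of \eqref{eq:edges} and \eqref{eq:loops}. Hence some choice of the $r_v$ succeeds if and only if the choice $r_v=\gcd(m_v,p)$ does. For this choice the conditions are exactly \eqref{eq:type}.
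\end{proof}

It follows that extra height cannot improve the exponent in Theorem~\ref{thm:height}(1).

\begin{corollary}\label{cor:sharp}
There are connected Brauer graphs, with $d$ arbitrarily large, over which every simple tower has degree greater than $\frac14d^{3/2}$.
\end{corollary}

\begin{proof}
Take primes $p<q<2p$ and the path with successive multiplicities $p,p,q,q$. Then $d=2pq$. The type of a simple tower contains both $p$ and $q$. Let $r\in\{p,q\}$ be the one whose first occurrence is later, and let $R$ be the product of the terms after that occurrence. By Definition~\ref{dfn:capacity}, $c(r,r)$ is a multiple of $\fl{R/r}$. Theorem~\ref{thm:type} requires $c(r,r)\ge1$, so $R\ge r\ge p$. The degree is thus at least $pqR\ge p^2q$, whereas $d^3=8p^3q^3<16(p^2q)^2$.
\end{proof}

\section{From covering functors to coverings of graphs}\label{sec:functors}

Let $A=\A_\G$ and $A'=\A_{\G'}$, with arbitrary quantizing functions. We regard these algebras as $K$-categories whose objects are the edges. A $K$-linear functor $F\colon A'\to A$ extends to a linear map of the underlying vector spaces. It is a \emph{covering functor} \cite{BG} if this map restricts to bijections $1_xA'\to1_{Fx}A$ and $A'1_x\to A1_{Fx}$ for every edge $x$ of $\G'$.

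A covering $f\colon\G'\to\G$ gives such a functor; see \cite{LL}. Indeed, if $\G'$ is quantized by $\mathfrak q\circ f$, then $\alpha_h\mapsto\alpha_{fh}$ respects the relations and matches the standard bases. For the converse we need the usual properties of the push-down functor \cite{BG}, and we include a short proof of them.

\begin{lemma}\label{lem:push}
A covering functor $F\colon A'\to A$ induces an exact functor $F_*$ from $A'$-modules to $A$-modules such that $F_*P_x\cong P_{Fx}$, $F_*S_x\cong S_{Fx}$, and $F_*(\rad X)=\rad F_*X$ for every module $X$.
\end{lemma}

\begin{proof}
For $a\in A$, let $\theta(a)\in A'$ be the unique element with $F(1_x\theta(a))=1_{Fx}a$ for all $x$. If $z\in A'1_y$, then $F(z\theta(a))=F(z)F(1_y\theta(a))=F(z)a$. By linearity, $F(z\theta(a))=F(z)a$ for all $z\in A'$. It follows that $\theta$ is a unital algebra homomorphism. Let $F_*$ be restriction of scalars along $\theta$.

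The same identity shows that $F\colon F_*P_x\to P_{Fx}$ is an isomorphism of $A$-modules. The submodule $F_*(\rad P_x)$ has codimension one in this local module, so it is the radical. The statement for general $X$ follows by writing $X$ as a quotient of a projective module.
\end{proof}

In degree one, the next theorem says that a Brauer graph algebra determines its graph. This case is due to Antipov and Zvonareva \cite[Lemma 3.1]{AZ}, with the same two exceptions, and we follow them in using the summands of $\rad P/\soc P$.

\begin{theorem}\label{thm:functor}
Let $\G$ be a connected Brauer graph which is neither a single loop at a vertex of multiplicity $1$ nor a single edge joining two vertices of multiplicity $2$. For each covering functor $F\colon\A_{\G'}\to\A_\G$ there is a covering $f\colon\G'\to\G$ with $[fh]=F[h]$ for all $h$.
\end{theorem}

\begin{proof}
Over either algebra we have $\rad P_{[h]}/\soc P_{[h]}=U_h\oplus U_{\iota h}$, where $U_h$ is generated by $\alpha_h$ and is uniserial of length $n(h)-1$. By Lemma~\ref{lem:push}, $F_*$ preserves uniserial modules and their lengths. It also preserves the socle of each indecomposable projective module, since that socle is simple. By the Krull--Schmidt theorem there is thus a map $f$ of half-edges with
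\begin{equation}\label{eq:f}
f\iota=\iota f,\qquad [fh]=F[h],\qquad F_*U_h\cong U_{fh}.
\end{equation}
In particular $f$ preserves $n$. We compare $f\sigma h$ with $\sigma fh$. If $n(h)=1$, both equal $fh$.

Suppose that $n(h)\ge3$. For any half-edge $a$ of either graph with $n(a)\ge3$, let $T_a$ be the quotient of $P_{[a]}$ by the submodule generated by $\alpha_{\iota a}$ and $\rad^3P_{[a]}$. It is uniserial, with basis $1_{[a]},\alpha_a,\alpha_a\alpha_{\sigma a}$. Put $E_a=T_a/\rad^2T_a$. The only arrow that does not annihilate $E_a$ is $\alpha_a$, and
\[
\rad T_a\cong E_{\sigma a}\cong U_a/\rad^2U_a.
\]
By \eqref{eq:f}, $F_*E_{\sigma h}\cong E_{\sigma fh}$ and $F_*E_{\sigma^2h}\cong E_{\sigma f\sigma h}$. So $X=F_*T_{\sigma h}$ is uniserial of length three, with
\[
X/\rad^2X\cong E_{\sigma fh},\qquad \rad X\cong E_{\sigma f\sigma h}.
\]
Since $\rad^2X\ne0$, some path of length two acts non-trivially on $X$. By the relations it has the form $\alpha_a\alpha_{\sigma a}$. Then $\alpha_a$ acts non-trivially on $X/\rad^2X$, and $\alpha_{\sigma a}$ acts non-trivially on $\rad X$. Thus $a=\sigma fh$ and $\sigma a=\sigma f\sigma h$, which gives $f\sigma h=\sigma fh$.

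Suppose that $n(h)=2$. Then $U_h\cong S_{[\sigma h]}$, so
\begin{equation}\label{eq:two}
[f\sigma h]=F[\sigma h]=[\sigma fh].
\end{equation}
Put $a=fh$ and $b=f\sigma h$, and assume that $b\ne\sigma a$. Since $\sigma^2$ fixes $h$, $a$ and $b$, we also have $a\ne\sigma b$. Applying \eqref{eq:two} to $h$ and to $\sigma h$ gives $b=\iota\sigma a$ and $a=\iota\sigma b$. Hence $\{a,\sigma a,b,\sigma b\}$ is stable under $\sigma$ and $\iota$. As $\G$ is connected, this set is $H$, and $n\equiv2$. If $|H|=2$, then $\G$ is one of the two excluded graphs. If $|H|=4$, then $\G$ is a cycle of length two with $m\equiv1$.

So $f$ is the required covering, except possibly when $\G$ is this cycle. In that case $n\equiv2$ on $\G'$, and \eqref{eq:two} shows that $F[\sigma h]\ne F[h]$ for all $h$. Each component of $\G'$ is then a cycle with $m\equiv1$ whose edges are sent by $F$ alternately to the two edges of $\G$. Wrapping these cycles around $\G$ gives a covering which agrees with $F$ on edges.
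\end{proof}

\begin{corollary}\label{cor:functor}
Let $\G$ be connected and not a single edge joining two vertices of multiplicity $2$. If $\G'$ is simple and there is a covering functor $\A_{\G'}\to\A_\G$, then $\G'$ covers $\G$. In particular $\A_{\G'}$ has at least $d\,|\G_1|$ isomorphism classes of simple modules, and this bound is attained.
\end{corollary}

\begin{proof}
In view of Theorems~\ref{thm:functor} and~\ref{thm:degree}, only the single loop with multiplicity $1$ needs attention. Here \eqref{eq:f} still applies and shows that $n\equiv2$ on $\G'$. So $\G'$ is a disjoint union of cycles, and every cycle covers the loop.
\end{proof}

\begin{ex}
The remaining exception is necessary. Take $K=\mathbb C$ and $\mathfrak q\equiv1$. The edge with multiplicities $2,2$ has $d=4$ and algebra $\mathbb C[x,y]/(xy,x^2-y^2)$. In the generators $s=x+iy$ and $t=x-iy$ this is $\mathbb C[s,t]/(s^2,t^2)$, the algebra of the loop. It is therefore covered in degree $3$ by the algebra of a triangle.
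\end{ex}

\section{Applications}\label{sec:appl}

\subsection{}
The homological use of the tower in \cite[Theorem 6.3]{GSS} does not depend on the presence of groups. Let $F\colon\A_{\G'}\to\A_\G$ be induced by any covering. By Lemma~\ref{lem:push}, every simple $\A_\G$-module is isomorphic to some $F_*S_x$, and $F_*$ takes a minimal projective resolution of $S_x$ to one of $S_{Fx}$. Counting summands gives
\[
\dim\operatorname{Ext}^r_{\A_\G}(S_{Fx},S_j)=\sum_{Fy=j}\dim\operatorname{Ext}^r_{\A_{\G'}}(S_x,S_y)\qquad(r\ge0).
\]
These resolutions may thus be computed over a simple Brauer graph with only $d\,|\G_1|$ edges.

\subsection{}
We finish by collecting our results.

\begin{theorem}\label{thm:final}
Let $\G$ be a connected Brauer graph which is not simple.
\begin{enumerate}
\item The least height of a simple tower over $\G$ is $2$ if some exceptional vertex carries a loop, and $1$ otherwise.
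\item The least degree of a simple covering of $\G$ is $d$. Unless $\G$ is a Brauer tree, the degrees of its connected simple coverings are exactly $d,d+M,d+2M,\dots$.
\item Unless $\G$ is a single edge joining two vertices of multiplicity $2$, the number $d$ is also the least degree of a covering functor from the algebra of a simple Brauer graph to $\A_\G$.
\item The least degree of a simple tower over $\G$ is the least product of a sequence of primes satisfying \eqref{eq:type}. There is always a simple tower of two cyclic coverings of degree at most $d^{3/2}$. This bound cannot be replaced by $\frac14d^{3/2}$, even for large $d$ and unrestricted height.
\item There is a connected simple Galois covering of $\G$ whose group is metacyclic, nilpotent of class at most two, and of order at most $d^3$. No exponent smaller than $2$ is valid here, even if all finite groups are allowed.
\end{enumerate}
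\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:height}, part (2) from Theorem~\ref{thm:degree} and Proposition~\ref{prop:connected}, and part (3) from Corollary~\ref{cor:functor}. Part (4) combines Theorems~\ref{thm:type} and~\ref{thm:height}(1) with Corollary~\ref{cor:sharp}. For (5), take a component of the covering in Theorem~\ref{thm:galois}(1); the stated properties of the group pass to subgroups. The last assertion is Proposition~\ref{prop:galoislower}.
\end{proof}

\end{document}
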